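\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\journal{ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newproof{proof}{Proof}

\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\td}{\operatorname{tr.deg}}

\begin{document}

\title{On Walls and Orthogonality in the Painlev\'e Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that generic Painlev\'e equations from different families are orthogonal. One argument covers all fifteen pairs: nonorthogonality preserves the number of directions of the hyperplanes on which Riccati solutions appear, and for $P_I,\ldots,P_{VI}$ this number is $0,1,2,3,6,12$.
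\end{abstract}

\maketitle

\section{Introduction}

The six Painlev\'e families, with complex coefficients $\alpha,\beta,\gamma,\delta$, are
\begin{align*}
P_{I}:\quad y''&=6y^2+t,\\
P_{II}:\quad y''&=2y^3+ty+\alpha,\\
P_{III}:\quad y''&=\frac{(y')^2}{y}-\frac{y'}{t}+\frac{\alpha y^2+\beta}{t}+\gamma y^3+\frac{\delta}{y},\\
P_{IV}:\quad y''&=\frac{(y')^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac{\beta}{y},\\
P_{V}:\quad y''&=\Bigl(\frac{1}{2y}+\frac{1}{y-1}\Bigr)(y')^2-\frac{y'}{t}+\frac{(y-1)^2}{t^2}\Bigl(\alpha y+\frac{\beta}{y}\Bigr)+\frac{\gamma y}{t}+\frac{\delta y(y+1)}{y-1},\\
P_{VI}:\quad y''&=\frac12\Bigl(\frac1y+\frac1{y-1}+\frac1{y-t}\Bigr)(y')^2-\Bigl(\frac1t+\frac1{t-1}+\frac1{y-t}\Bigr)y'\\
&\quad+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\Bigl(\alpha+\frac{\beta t}{y^2}+\frac{\gamma(t-1)}{(y-1)^2}+\frac{\delta t(t-1)}{(y-t)^2}\Bigr).
\end{align*}
Inside each of $P_{II},\ldots,P_{VI}$, B\"acklund transformations relate the solutions of equations with different coefficients. Boalch asked whether anything similar can happen between generic equations from two different families. In model theoretic terms, the question is whether two such equations can be nonorthogonal.

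They cannot. Nagloo \cite{Nagloo} proved this for thirteen of the fifteen pairs of families. The other two, $(P_{II},P_{IV})$ and $(P_{III},P_V)$, were settled by Freitag and Nagloo \cite[Theorem 1.2]{FN}. The proof in \cite{Nagloo} goes through the pairs in several groups. It uses geometric triviality, which rests on the trichotomy theorem for differentially closed fields, to control the parameters of a correspondence. It then uses strict disintegratedness or $\omega$-categoricity to control the degree, and for several pairs it counts algebraic solutions. For the related problem inside a single family, see \cite{FN,EN}.

The proof given here uses none of these tools and has no case distinctions. Its one input about the Painlev\'e equations, also basic to \cite{Nagloo,FN}, is the classical description of the parameters at which a single equation has solutions of order one. These parameters form hyperplanes, called walls, which fall into finitely many parallel classes. We show that a correspondence between two generic equations matches each class on one side with a class on the other, and that distinct classes have distinct partners. No two families have the same number of classes, so the theorem follows. For example, $P_{III}$ and $P_{IV}$ both have two essential parameters, but the walls of the first run in two directions and those of the second in three. The argument gives slightly more than was asked, since only the equation from the later family has to be generic.

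Several ingredients are borrowed. Specializing a correspondence onto a wall is the method of \cite[Propositions 5.1 and 5.3]{Nagloo}, and a similar specialization occurs in Nagloo and Pillay \cite{NP}. Our use of integer points on a curve of parameters is in the spirit of the arithmetic arguments that \cite{FN} applies to two equations of the same family. The root systems behind the walls are Okamoto's \cite{Okamoto}. What we add is the matching of parallel classes, and the observation that counting them suffices.

Section 2 fixes notation, and Section 3 recalls the walls of each family. In Section 4 we spread a correspondence out over a constructible set of parameters. The theorem is proved in Section 5.

\section{Preliminaries}

We work in a saturated differentially closed field $(\U,\partial)$ of characteristic $0$ and of cardinality the continuum. Its field of constants is identified with $\C$, and $t\in\U$ satisfies $t'=1$. Definable sets may involve parameters from $\U$. The letter $K$ denotes a finitely generated differential subfield containing $t$, and $K\gen{y}$ is the differential field generated by $K$ and $y$. We need two standard consequences of quantifier elimination (see \cite{Marker}).

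\begin{enumerate}
\item[(Q1)] Every element of a finite $K$-definable subset of $\U$ is algebraic over $K$.
\item[(Q2)] A subset of $\C^n$ definable over $\Q(t)$ is a Zariski constructible set defined over $\Q$.
\end{enumerate}
For (Q2), such a set is a Boolean combination of conditions $P(t,z)=0$ with $P\in\Q[t,z]$. Since $t$ is transcendental over $\C$, each condition says that all coefficients of $P$, as a polynomial in $t$, vanish at $z$.

\begin{defn}
Let $X\subseteq\U$ be an infinite set definable over $K$. The \emph{order} of $X$ is the supremum of $\td(K\gen{y}/K)$ for $y\in X$; it does not depend on $K$. The set $X$ is \emph{strongly minimal} if each of its definable subsets is finite or cofinite in it.
\end{defn}

The solution set $X$ of a Painlev\'e equation has order two. If it is strongly minimal and defined over $K$, then all its elements outside $K^{alg}$ have the same type over $K$. Hence
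\begin{equation}\label{zerotwo}
\td(K\gen{y}/K)\in\{0,2\}\quad\text{for all }y\in X.
\end{equation}

\section{The classification of the Painlev\'e equations}

For each family $P_J$ we describe a parameter set $A_J$. A point $a\in A_J$ consists of a vector $v$ in a complex vector space $V_J$ defined over $\Q$, together with nonzero scale factors in the cases $J=III$ and $J=V$. We write $X_J(a)$ for the set of $y\in\U$ at which the right side of the equation is defined and the equation holds. We also list a finite set $\Phi_J$ of $\Q$-linear forms in $v$, which we regard as functions on $A_J$.

\subsection{The first and second equations}
The set $A_I$ is a point and $\Phi_I=\emptyset$. For $P_{II}$ take $v\in\C$, $\alpha=v-\frac12$ and $\Phi_{II}=\{v\}$.

\subsection{The third equation}
Take $v\in\C^2$ and scale factors $\mu,\nu\in\C^*$. Put
\[
(\alpha,\beta,\gamma,\delta)=\bigl(-4\mu v_2,\ 4\nu(v_1+1),\ 4\mu^2,\ -4\nu^2\bigr),\qquad
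\Phi_{III}=\bigl\{\tfrac12(v_1+v_2),\ \tfrac12(v_1-v_2)\bigr\}.
\]
The usual two-parameter normal form is the case $\mu=\nu=1$.

\subsection{The fourth equation}
Take $v\in\C^3$ with $v_1+v_2+v_3=0$. Put
\[
(\alpha,\beta)=\bigl(3v_3+1,\ -2(v_2-v_1)^2\bigr),\qquad \Phi_{IV}=\{v_i-v_j: 1\le i<j\le3\}.
\]

\subsection{The fifth equation}
Take $v\in\C^4$ with $v_1+v_2+v_3+v_4=0$, and a scale factor $\lambda\in\C^*$. Put
\begin{gather*}
(\alpha,\beta,\gamma,\delta)=\bigl(\tfrac12(v_3-v_4)^2,\ -\tfrac12(v_2-v_1)^2,\ \lambda(2v_1+2v_2-1),\ -\tfrac12\lambda^2\bigr),\\
\Phi_{V}=\{v_i-v_j: 1\le i<j\le4\}.
\end{gather*}
The usual three-parameter normal form is the case $\lambda=1$.

\subsection{The sixth equation}
Take $v\in\C^4$. Put
\begin{gather*}
(\alpha,\beta,\gamma,\delta)=\bigl(\tfrac12(v_3-v_4)^2,\ -\tfrac12(v_1+v_2)^2,\ \tfrac12(v_1-v_2)^2,\ \tfrac12-\tfrac12(v_3+v_4+1)^2\bigr),\\
\Phi_{VI}=\{v_i\pm v_j: 1\le i<j\le4\}.
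\end{gather*}

\subsection{Conclusion}
Each $\Phi_J$ is the set of positive roots of a root system. In particular, no two of its forms are proportional. Their numbers are as follows.
\begin{equation}\label{count}
\begin{array}{c|cccccc}
J&I&II&III&IV&V&VI\\ \hline
\text{root system}&\emptyset&A_1&A_1\times A_1&A_2&A_3&D_4\\
|\Phi_J|&0&1&2&3&6&12
\end{array}
\end{equation}

\begin{defn}
A \emph{wall} of $P_J$ is a set $\{a\in A_J:\ell(a)=n\}$ with $\ell\in\Phi_J$ and $n\in\Z$. A point $a\in A_J$ is \emph{generic} if $\td(\Q(v)/\Q)=\dim V_J$. A point $a$ of a wall is \emph{generic on that wall} if $\td(\Q(v)/\Q)=\dim V_J-1$.
\end{defn}

A generic point lies on no wall. Nothing is asked of the scale factors. Every equation with algebraically independent coefficients therefore comes from a generic $a$, whether $P_{III}$ and $P_V$ are taken with four coefficients or in normal form.

\begin{fct}\label{walls}
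Let $P_J$ be one of the six families.
\begin{enumerate}
\item If $a\in A_J$ lies on no wall, then $X_J(a)$ is strongly minimal.
\item Let $\ell\in\Phi_J$. For all but finitely many $n\in\Z$, and every $a$ generic on the wall $\ell=n$, the set $X_J(a)$ has an infinite definable subset of order one.
\end{enumerate}
\end{fct}

Part (1) is the irreducibility theorem. It is proved in \cite{Nishioka,Umemura} for $P_I$, in \cite{UW24} for $P_{II}$ and $P_{IV}$, in \cite[Theorem 1.2]{UW3} for $P_{III}$, in \cite[Corollary 2.6]{W5} for $P_V$, and in \cite[Theorem 2.1]{W6} for $P_{VI}$. The translation into strong minimality is in \cite{NP}. Part (2) is the existence of the Riccati solutions and their B\"acklund transforms, for which see \cite{Okamoto}, the papers just cited, or \cite[\S32.10]{DLMF}. A guide to both parts, in model theoretic language, is \cite[Section 2]{Freitag}.

\begin{rmk}\label{forms}
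Most of these sources use normal forms and Hamiltonian systems. The passage to Fact \ref{walls} is as follows.

The scale factors are removed by multiplying $y$ and $t$ by constants, and for $P_{III}$ one may also use $t^2$ as the independent variable. These changes replace $\partial$ by a nonzero multiple, which affects neither definability nor order.

In the Hamiltonian systems, the momentum is rational in $t,y,y'$ as long as $y$ is not a singular value of the scalar equation. Thus $X_J(a)$ embeds definably in the solution set of the system, and (1) carries over. A Riccati family is lost in the scalar equation only if $y$ is identically a singular value on it (possibly $\infty$). This requires $\beta=0$ in $P_{IV}$, $\alpha\beta=0$ in $P_V$, or $\alpha\beta\gamma(2\delta-1)=0$ in $P_{VI}$. These conditions define finitely many walls, which is why (2) allows exceptions. For generic $a$ the embedding is onto, so our theorem applies equally to the Hamiltonian form of $P_{VI}$ used in \cite{Nagloo}.
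\end{rmk}

\section{Nonorthogonality}

\begin{defn}
Strongly minimal sets $X$ and $Y$ are \emph{nonorthogonal} if there is an infinite definable $R\subseteq X\times Y$ whose projections to $X$ and to $Y$ have finite fibres. Otherwise they are \emph{orthogonal}.
\end{defn}

The relation $R$ may need parameters other than those of $X$ and $Y$. We simply quantify over them.

\begin{lem}\label{spread}
Suppose that $X_J(a)$ and $X_L(b)$ are strongly minimal and nonorthogonal. Then $(a,b)$ lies in a constructible set $\Theta\subseteq A_J\times A_L$, defined over $\Q$, with the following property: if $(\tilde a,\tilde b)\in\Theta$ and $X_J(\tilde a)$ has an infinite definable subset of order one, then $\tilde b$ lies on a wall of $P_L$.
\end{lem}

\begin{proof}
Let $\varphi(x,y,c)$ define a relation $R$ witnessing nonorthogonality, where $c$ lists all the parameters used. The projection of $R$ to $X_J(a)$ is infinite, hence cofinite. By saturation, the finite fibres of the two projections have bounded size. So there is an integer $N$ such that the following statement holds for $(\tilde a,\tilde b,\tilde c)=(a,b,c)$.
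\begin{enumerate}
\item[$(*)$] The formula $\varphi(x,y,\tilde c)$ defines a subset of $X_J(\tilde a)\times X_L(\tilde b)$. Both of its projections have fibres of size at most $N$, and the first projection misses at most $N$ points of $X_J(\tilde a)$.
\end{enumerate}
Let $\Theta$ be the set of $(\tilde a,\tilde b)\in A_J\times A_L$ for which some $\tilde c$ satisfies $(*)$. It is definable over $\Q(t)$, so by (Q2) it is constructible over $\Q$.

Let $(\tilde a,\tilde b)\in\Theta$, with witness $\tilde c$, and let $Z\subseteq X_J(\tilde a)$ be an infinite definable set of order one. Choose $K$ containing $\tilde a,\tilde b,\tilde c$ and parameters for $Z$, and choose $x\in Z\setminus K^{alg}$. The points missed by the first projection lie in $K^{alg}$ by (Q1), so $\varphi(x,y,\tilde c)$ holds for some $y\in X_L(\tilde b)$. By (Q1) again, $K\gen{x}^{alg}=K\gen{y}^{alg}$. Hence $\td(K\gen{y}/K)=1$. By \eqref{zerotwo}, the set $X_L(\tilde b)$ is not strongly minimal, and by Fact \ref{walls}(1), $\tilde b$ lies on a wall. \qed
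\end{proof}

\section{Orthogonality in the Painlev\'e family}

No assumption is made below on the algebraic relations between $a$ and $b$.

\begin{prop}\label{match}
Let $a\in A_J$ be generic and let $b\in A_L$ lie on no wall. Suppose that $X_J(a)$ and $X_L(b)$ are nonorthogonal. Then for every $\ell\in\Phi_J$ there is $m\in\Phi_L$ such that $\ell(a)$ is algebraic over $\Q(m(b))$.
\end{prop}

\begin{proof}
Complete $\ell$ to a system of $\Q$-linear coordinates $\ell,\ell_2,\ldots,\ell_d$ on $V_J$. Their values at $a$ are algebraically independent, so we can extend them to a transcendence basis of $\Q(a,b)$ over $\Q$. Let $k\subset\C$ be the algebraic closure of the field generated by all members of this basis except $\ell(a)$. Let $\Gamma$ be the smallest algebraic set defined over $k$ that contains $(a,b)$. Then $\Gamma$ is an irreducible curve on which $\ell$ is nonconstant, while $\ell_2,\ldots,\ell_d$ are constant.

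Take $\Theta$ from Lemma \ref{spread}. It is defined over $k$ and contains the generic point $(a,b)$ of $\Gamma$, so it contains all but finitely many points of $\Gamma$. Hence, for all but finitely many $n\in\Z$, there is a point
\[
(a_n,b_n)\in\Gamma\cap\Theta\quad\text{with}\quad \ell(a_n)=n.
\]
Since $\ell_i(a_n)=\ell_i(a)$ for $i\ge2$, the point $a_n$ is generic on the wall $\ell=n$. By Fact \ref{walls}(2) and Lemma \ref{spread}, $b_n$ lies on a wall of $P_L$ for all but finitely many $n$. As $\Phi_L$ is finite, there is a single $m\in\Phi_L$ with $m(b_n)\in\Z$ for infinitely many $n$.

The Zariski closure of the image of $\Gamma$ under $(\ell,m)$ is therefore an irreducible plane curve with infinitely many points in $\Z^2$. It is the Zariski closure of those points, so it is defined over $\Q$. Thus
\[
P\bigl(\ell(a),m(b)\bigr)=0\quad\text{for some nonzero }P\in\Q[S,T].
\]
The number $m(b)$ is transcendental. Otherwise it would lie in $k$, so $m$ would be constant on $\Gamma$. Its value would be one of the integers $m(b_n)$, and $b$ would lie on a wall. Hence $P(S,m(b))$ is a nonzero polynomial in $S$, and $\ell(a)$ is one of its roots. \qed
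\end{proof}

\begin{thm}\label{main}
Generic Painlev\'e equations from different families are orthogonal. More generally, suppose that $L$ precedes $J$ in the list $I,\ldots,VI$, that $a\in A_J$ is generic, and that $b\in A_L$ lies on no wall. Then $X_J(a)$ and $X_L(b)$ are orthogonal.
\end{thm}

\begin{proof}
Generic points lie on no wall, so it is enough to prove the second statement. Suppose that the two sets are nonorthogonal. Proposition \ref{match} assigns to each $\ell\in\Phi_J$ some $m\in\Phi_L$. Two distinct forms in $\Phi_J$ are not proportional, so their values at the generic point $a$ are algebraically independent. These values cannot both be algebraic over the same field $\Q(m(b))$. The assignment is therefore injective, and $|\Phi_J|\le|\Phi_L|$. This contradicts \eqref{count}. \qed
\end{proof}

We end with the statement about solutions. It rules out B\"acklund transformations between generic equations from different families, even algebraic ones with coefficients in an extension field.

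\begin{cor}
Let $a$ and $b$ be as in Theorem \ref{main}, and let $K$ contain $a$ and $b$. If $y\in X_J(a)$ and $z\in X_L(b)$ are not algebraic over $K$, then $y,y',z,z'$ are algebraically independent over $K$.
\end{cor}

\begin{proof}
By \eqref{zerotwo}, both $K\gen{y}$ and $K\gen{z}$ have transcendence degree two over $K$. Suppose that the four elements are dependent. Then \eqref{zerotwo}, applied over $K\gen{y}$ and over $K\gen{z}$, gives $z\in K\gen{y}^{alg}$ and $y\in K\gen{z}^{alg}$. These two algebraic relations define over $K$ a subset $R$ of $X_J(a)\times X_L(b)$ that contains $(y,z)$ and whose projections have finite fibres. Since $y\notin K^{alg}$, the set $R$ is infinite. This contradicts Theorem \ref{main}. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLMF} P. A. Clarkson, Painlev\'e transcendents, Chapter 32 of the \emph{NIST Digital Library of Mathematical Functions}.

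\bibitem{EN} C. Eagles and J. Nagloo, On transformations in the second Painlev\'e family, arXiv:2611.17179.

\bibitem{Freitag} J. Freitag, Painlev\'e equations, vector fields, and ranks in differential fields, arXiv:1608.04756.

\bibitem{FN} J. Freitag and J. Nagloo, Algebraic relations between solutions of Painlev\'e equations, arXiv:1710.03304.

\bibitem{Marker} D. Marker, Model theory of differential fields, in \emph{Model Theory of Fields}, Lecture Notes in Logic 5, Springer, 1996.

\bibitem{Nagloo} J. Nagloo, On transformations in the Painlev\'e family, arXiv:1502.01389.

\bibitem{NP} J. Nagloo and A. Pillay, On algebraic relations between solutions of a generic Painlev\'e equation, \emph{J. Reine Angew. Math.} 726 (2017), 1--27.

\bibitem{Nishioka} K. Nishioka, A note on the transcendency of Painlev\'e's first transcendent, \emph{Nagoya Math. J.} 109 (1988), 63--67.

\bibitem{Okamoto} K. Okamoto, Studies on the Painlev\'e equations. I, \emph{Ann. Mat. Pura Appl.} 146 (1987), 337--381; II, \emph{Japan. J. Math.} 13 (1987), 47--76; III, \emph{Math. Ann.} 275 (1986), 221--255; IV, \emph{Funkcial. Ekvac.} 30 (1987), 305--332.

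\bibitem{Umemura} H. Umemura, On the irreducibility of the first differential equation of Painlev\'e, in \emph{Algebraic Geometry and Commutative Algebra}, Vol. II, Kinokuniya, 1988, 771--789.

\bibitem{UW24} H. Umemura and H. Watanabe, Solutions of the second and fourth Painlev\'e equations, I, \emph{Nagoya Math. J.} 148 (1997), 151--198.

\bibitem{UW3} H. Umemura and H. Watanabe, Solutions of the third Painlev\'e equation, I, \emph{Nagoya Math. J.} 151 (1998), 1--24.

\bibitem{W5} H. Watanabe, Solutions of the fifth Painlev\'e equation, I, \emph{Hokkaido Math. J.} 24 (1995), 231--267.

\bibitem{W6} H. Watanabe, Birational canonical transformations and classical solutions of the sixth Painlev\'e equation, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 27 (1998), 379--425.

\end{thebibliography}

\end{document}
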